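\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The full range of maximal regularity and caloric trace estimates]{The full range of maximal regularity and caloric trace estimates for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be the caloric extension to $\R^d_+\times\R$ of Dirichlet data $g$. Chen, Liang and Tsai proved two inequalities, a maximal regularity estimate and a caloric trace estimate, which compare the $L^p_tL^q_x$ norms of the $n$-th order derivatives of $v$ with the norm of $g$ in
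\[
\dot F^{\frac n2-\frac1{2q}}_{p,q}\big(\R;L^q(\R^{d-1})\big)\cap L^p\big(\R;\dot B^{n-\frac1q}_{q,q}(\R^{d-1})\big).
\]
For each inequality we determine all $0<p,q\le\infty$, $n\ge0$ and $d\ge1$ for which it is true. In particular, for $n\geq1$ the caloric trace estimate holds at the endpoint $p=1<q$, although we show that the trace theorem for general functions fails there. We also prove a two-sided estimate by a single parabolic Lizorkin--Triebel norm. It is valid for all $0<p,q<\infty$ and all $n\ge0$, and it describes every caloric function in $L^p_tL^q_x$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper compares the regularity of a solution of the heat equation in the half-space with the regularity of its boundary values. We begin with earlier work.

For harmonic functions the comparison is classical. The Sobolev norm of a harmonic extension is equivalent to a Besov norm of the data, even in $W^{1,1}$, where the trace of a general function is only integrable; see Mironescu--Russ \cite{MR}. In fact, derivatives of the Poisson kernel characterize the homogeneous Besov and Lizorkin--Triebel spaces with all exponents in $(0,\infty]$; see Bui--Candy \cite{BC} and the references there.

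In parabolic problems one uses different exponents in time and space. By work of Weidemaier \cite{W02,W05} and Denk--Hieber--Pr\"uss \cite{DHP}, restriction to $x_d=0$ is a bounded surjection
\begin{equation}\label{eq:Wei}
W^{1,p}_tL^q_x\cap L^p_tW^{2,q}_x\ \longrightarrow\ F^{1-\frac1{2q}}_{p,q}\big(L^q\big)\cap L^p\big(B^{2-\frac1q}_{q,q}\big),\qquad 1<p,q<\infty.
\end{equation}
Weighted versions are due to Hummel--Lindemulder \cite{HL} and Denk--Roodenburg \cite{DR}, among others. Johnsen--Sickel \cite{JS}, extending work of Berkolaiko, found the traces of anisotropic mixed-norm Lizorkin--Triebel spaces with arbitrary finite exponents. These spaces include the Sobolev spaces in \eqref{eq:Wei} when $1<p,q<\infty$. The case $p=1$, which is of interest for free boundary problems, was studied by Ogawa--Shimizu \cite{OS}. Their trace estimate has the smaller space $\dot B^0_{q,1}(\R^d_+)$ in place of $L^q(\R^d_+)$.

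Let $\Gamma$ be the heat kernel of $\R^d$, extended by zero to $t\le0$. The \textit{caloric extension} of $g\in\cS(\R^{d-1}\times\R)$ is
\begin{equation}\label{eq:v}
v(x,t)=v_g(x,t)=-2\int_\R\int_{\R^{d-1}}\pd_{x_d}\Gamma(x'-y',x_d,t-t')\,g(y',t')\,dy'dt'.
\end{equation}
It solves $\pd_tv=\Delta v$ in $\R^d_+\times\R$, and $v=g$ on $x_d=0$. Throughout, $n\ge0$ is an integer, $\norm{\cdot}_{p,q}$ is the norm of $L^p(\R;L^q(\R^d_+))$, and
\[
s=n-\frac1q,\qquad A(g)=\norm{g}_{\dot F^{s/2}_{p,q}(\R;L^q(\R^{d-1}))},\qquad B(g)=\norm{g}_{L^p(\R;\dot B^s_{q,q}(\R^{d-1}))}.
\]
If $d=1$, then $A$ is the norm of $\dot F^{s/2}_{p,q}(\R)$ and $B=0$. Chen--Liang--Tsai \cite{CLT} proved the \textit{maximal regularity estimate}
\begin{equation}\label{MR}
\sum_{|\alpha|+2\beta=n}\big\|\pd_x^\alpha\pd_t^\beta v\big\|_{p,q}\lec A(g)+B(g)\tag{MR}
\end{equation}
for $1\le p,q<\infty$. They also proved the \textit{caloric trace estimate}
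\begin{equation}\label{CT}
A(g)+B(g)\lec\norm{\pd_{x_d}^nv}_{p,q}\tag{CT}
\end{equation}
for $1<p<\infty$, $1\le q\le\infty$, and for $p=q\in\{1,\infty\}$, assuming $n>1/q$ if $d\ge2$. This leaves open whether \eqref{MR} is sharp at the endpoint $p=1<q$, and what happens for $n\le1/q$, for the remaining infinite exponents, and for exponents below one.

We settle all these cases. We say that \eqref{MR} or \eqref{CT} \textit{holds} if it is true for all Schwartz functions $g$ with a constant independent of $g$. We call $(p,q)\in(0,\infty]^2$ \textit{admissible} unless $q<p=\infty$.

The proof of \eqref{CT} in \cite{CLT} uses duality and the maximal inequality in $L^{p'}(\ell^{q'})$, which is false for $p=1<q$. We use instead the mean value inequality for $|w|^r$, where $w=\pd_{x_d}^nv$ and $r$ is small. For harmonic functions this device goes back to Hardy--Littlewood and Fefferman--Stein \cite{FS72}, and it is a standard route to Poisson characterizations of function spaces (see the discussion in \cite{BC}). It leads to the norm
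\[
\norm{g}_{\dot X^\sigma_{p,q}}=\Big\|\Big(2^{j\sigma}\norm{\Delta_jg(\cdot,t)}_{L^q(\R^{d-1})}\Big)_{j\in\Z}\Big\|_{L^p(\R;\ell^q(\Z))},
\]
where $\Delta_j$ localizes to $|\xi'|+|\tau|^{1/2}\approx2^j$. This is the homogeneous version of the trace space in \cite{JS}. Below, $\Lambda=(\pd_t-\Delta_{x'})^{1/2}$; precise definitions are in Section \ref{sec:pre}.

\begin{thm}[The exact boundary norm]\label{thm:X}
Let $d\ge1$, $n\ge0$ and $0<p,q\le\infty$.
\begin{enumerate}[\rm(a)]
\item If $(p,q)$ is admissible and $\gamma>-1/q$, then for all $g\in\cS$,
\begin{equation}\label{eq:X}
\norm{x_d^\gamma\pd_{x_d}^nv}_{p,q}\approx\sum_{|\alpha|+2\beta=n}\big\|x_d^\gamma\pd_x^\alpha\pd_t^\beta v\big\|_{p,q}\approx\norm{g}_{\dot X^{s-\gamma}_{p,q}}.
\end{equation}
The map $g\mapsto\pd_{x_d}^nv$ extends to an isomorphism from $\dot X^{s-\gamma}_{p,q}$ onto the space of all caloric functions $w$ in $\R^d_+\times\R$ with $\norm{x_d^\gamma w}_{p,q}<\infty$.
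\item If $q=\infty$, then for all $g\in\cS$,
\[
\norm{\pd_{x_d}^nv}_{p,\infty}\approx\Big\|\sup_{j\in\Z}\norm{\Delta_{\le j}\Lambda^ng(\cdot,t)}_{L^\infty(\R^{d-1})}\Big\|_{L^p(\R)}.
\]
\item If $q<p=\infty$, there are $g_N\in\cS$ for which the left side of \eqref{MR} is bounded, while the reflected data $g_N^*(x',t)=g_N(x',-t)$ satisfy $\|\pd_{x_d}^nv_{g_N^*}\|_{\infty,q}\to\infty$.
\end{enumerate}
\end{thm}

\textit{Comments on Theorem \ref{thm:X}}:
\begin{enumerate}[(i)]
\item Part (a) with $\gamma=0$ covers all $0<p,q<\infty$ and all $n\ge0$. For $1<p<\infty$ and $1\le q<\infty$, this unweighted equivalence can be extracted from the proofs in \cite{CLT}. The case $p=q\ge1$ was treated in earlier work of the same authors, described in \cite[\S1]{CLT}. For an isomorphism theorem of this kind for the initial value problem, see \cite[Corollary 6.22]{AHLR}.
\item For $q<p=\infty$ we give no description of the interior norm by boundary quantities. Part (c) shows that no norm invariant under time reversal can give one. This excludes $A$, $B$ and all norms of their type.
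\end{enumerate}

\begin{thm}[One-dimensional case]\label{thm:1D}
Let $d=1$, $n\ge0$ and $0<p,q\le\infty$. Then \eqref{CT} always holds, and \eqref{MR} holds if and only if $p,q<\infty$.
\end{thm}

For $d\ge2$ the answer depends on the two numbers
\[
\sigma_h=(d-1)\Big(\frac1{\min(1,q)}-1\Big),\qquad\sigma_\cT=2\Big(\frac1{\min(1,p,q)}-1\Big),
\]
which vanish when $p,q\ge1$.

\begin{thm}[Maximal regularity in higher dimensions]\label{thm:MR}
Let $d\ge2$, $n\ge0$ and $0<p,q\le\infty$. Then \eqref{MR} holds if and only if $p,q<\infty$ and one of the following conditions is satisfied:
\begin{enumerate}[\rm(a)]
\item $q\ge1$, and in addition $p\ge1$ if $n=q=1$;
\item $q<1$ and $n>\frac1q+\sigma_h+\sigma_\cT$.
\end{enumerate}
In case {\rm(a)} with $n=0$, the term $B(g)$ can be dropped.
\end{thm}

\begin{thm}[Caloric traces in higher dimensions]\label{thm:CT}
Let $d\ge2$, $n\ge0$ and $0<p,q\le\infty$. Then \eqref{CT} holds if and only if one of the following conditions is satisfied:
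\begin{enumerate}[\rm(a)]
\item $(p,q)$ is admissible and $n>\frac1q+\max(\sigma_h,\sigma_\cT)$;
\item $n=0$, $q=\infty$ and $p>1$.
\end{enumerate}
\end{thm}

\textit{Comments on Theorems \ref{thm:MR} and \ref{thm:CT}}:
\begin{enumerate}[(i)]
\item The two estimates hold together exactly when $p,q<\infty$ and $n>\frac1q+\sigma_h+\sigma_\cT$. For example, for every $1\le q<\infty$,
\begin{equation}\label{eq:model}
\norm{\pd_tv}_{1,q}+\norm{\nabla^2v}_{1,q}\approx\norm{g}_{\dot F^{1-\frac1{2q}}_{1,q}(\R;L^q)}+\norm{g}_{L^1(\R;\dot B^{2-\frac1q}_{q,q})}.
\end{equation}
Thus the $L^1$-in-time estimate of \cite{CLT} is optimal. We also see that the hypothesis $n>1/q$ in \cite{CLT} is necessary for \eqref{CT} when $q<\infty$.
\item The identification of the inhomogeneous version of $\dot X^s_{p,q}$ with the intersection space is known for $1<p,q<\infty$ and $s>0$; see Denk--Kaip \cite[Proposition 3.23]{DK} and Lindemulder \cite{Lin}. The framework of \cite{Lin} also allows quasi-Banach exponents. For $p=q$ the identification is a form of the Fubini property \cite[\S4]{T01}, and the threshold $\sigma_h+\sigma_\cT$ appears in the sufficient condition of \cite[Theorem 2.2]{JS}. Here we need the exact range of each of the two norm inequalities separately, and we prove them directly.
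\end{enumerate}

For $1<p,q<\infty$, the trace theorem \eqref{eq:Wei} needs no equation. The last theorem shows that \eqref{eq:model} is different in this respect.

\begin{thm}[Functions that are not caloric]\label{thm:non}
Let $d\ge1$ and $1<q<\infty$. There is a sequence in $C_c^\infty(\overline{\R^d_+}\times\R)$ which is bounded in
$W^{1,1}(\R;L^q(\R^d_+))\cap L^1(\R;W^{2,q}(\R^d_+))$,
and whose traces are unbounded in $\dot F^{1-\frac1{2q}}_{1,\infty}(\R;L^q(\R^{d-1}))$.
\end{thm}

The proof uses only high frequencies, so \eqref{eq:Wei} is false for $p=1<q<\infty$, even if $F_{1,q}$ is enlarged to $F_{1,\infty}$.

Section \ref{sec:pre} contains the notation and two lemmas. Theorem \ref{thm:X} is proved in Section \ref{sec:X}, Theorem \ref{thm:1D} in Section \ref{sec:1D}, Theorems \ref{thm:MR} and \ref{thm:CT} in Section \ref{sec:DD}, and Theorem \ref{thm:non} in Section \ref{sec:non}.

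\section{Notation and preliminaries}\label{sec:pre}
Constants in $\lec$ and $\approx$ may depend on $d$, $n$, the exponents and fixed auxiliary functions. Quasi-norms are called norms and may be infinite. For $f$ defined on $\R^{d-1}\times\R$ we write
\[
[f](t)=\norm{f(\cdot,t)}_{L^q(\R^{d-1})},
\]
so that $[f]=|f|$ if $d=1$. The Fourier transform is $\hat f(\xi',\tau)$, and its support is the \textit{spectrum} of $f$. For $w$ defined on $\R^d_+\times\R$, $w(y)$ denotes the restriction to $x_d=y$. We abbreviate $L^p(\R;\ell^q(\Z))$ to $L^p\ell^q$.

We use the dyadic decompositions of \cite{CLT}. Fix an even $\theta\ge0$ in $C_c^\infty(\{\frac34<|\tau|<\frac83\})$ with $\sum_k\theta(2^{-k}\tau)=1$ for $\tau\ne0$. Put
\[
\varphi(\xi')=\theta(|\xi'|),\qquad\varphi_0=1-\sum_{m>0}\varphi(2^{-m}\cdot),\qquad\theta_0=1-\sum_{k\ge0}\theta(2^{-k}\cdot).
\]
Then $\varphi_0=1$ for $|\xi'|\le\frac32$ and $\varphi_0=0$ for $|\xi'|\ge\frac83$, while $\theta_0=1$ for $|\tau|\le\frac34$ and $\theta_0=0$ for $|\tau|\ge\frac43$. The multipliers $\Delta^h_m$, $\Delta^h_{\le m}$, $\Delta^\cT_k$, $\Delta^\cT_{<k}$ have the symbols $\varphi(2^{-m}\xi')$, $\varphi_0(2^{-m}\xi')$, $\theta(2^{-k}\tau)$, $\theta_0(2^{-k}\tau)$. If $d=1$, then $\Delta^h_m=0$ and $\Delta^h_{\le m}=1$. The parabolic decomposition is given by $\Delta_{\le j}=\Delta^h_{\le j}\Delta^\cT_{<2j}$ and
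\begin{equation}\label{eq:split}
\Delta_j=\Delta_{\le j}-\Delta_{\le j-1}=\Delta^h_j\Delta^\cT_{<2j}+\Delta^h_{\le j-1}\big(\Delta^\cT_{2j-1}+\Delta^\cT_{2j-2}\big).
\end{equation}

For a symbol $\psi$, let $\psi_j(D)$ be the multiplier with symbol $\psi(2^{-j}\xi',4^{-j}\tau)$. Let
\[
R_j=\{|\xi'|<3\cdot2^j,\ |\tau|<3\cdot4^j\}.
\]
Then $\Delta_j=\Phi_j(D)$ with $0\le\Phi\in C_c^\infty(R_0\setminus\{0\})$, and the symbol of $\Delta_{\le j+1}$ equals one on $R_j$. Fix $\tilde\Phi\in C_c^\infty(R_0\setminus\{0\})$ equal to one near $\supp\Phi$.

The space $\dot X^\sigma_{p,q}$ consists of the tempered distributions modulo polynomials for which the norm $\|(2^{j\sigma}[\Delta_jg])_j\|_{L^p\ell^q}$ is finite. Similarly,
\[
A(g)=\big\|(2^{ks/2}[\Delta^\cT_kg])_k\big\|_{L^p\ell^q},\qquad B(g)=\big\|(2^{ms}[\Delta^h_mg])_m\big\|_{L^p\ell^q}.
\]
The one exception is $q<p=\infty$, where, following Frazier--Jawerth \cite{FJ},
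\[
A(g)^q=\sup_{I\text{ interval}}\frac1{|I|}\int_I\sum_{2^{-k}\le|I|}2^{ksq/2}[\Delta^\cT_kg]^q\,dt.
\]
The norm in Theorem \ref{thm:non} is $\|\sup_k2^{k(1-\frac1{2q})}[\Delta^\cT_kg]\|_{L^1}$.

The symbol of $\Lambda$ is $\lambda=\sqrt{|\xi'|^2+i\tau}$, with $\operatorname{Re}\lambda\ge|\lambda|/\sqrt2$. Formula \eqref{eq:v} says that $v(y)=e^{-y\Lambda}g$. Hence
\[
\pd_x^\alpha\pd_t^\beta v(y)=P(D)e^{-y\Lambda}g,\qquad P=(i\xi')^{\alpha'}(-\lambda)^{\alpha_d}(i\tau)^\beta.
\]
Let $\cS_\infty$ be the set of $\phi\in\cS$ such that $\hat\phi$ vanishes to infinite order at the origin. For each $l\ge 0$, every $(\xi',\tau)$-derivative of $y^lPe^{-y\lambda}$ is bounded by a multiple of a power of $|\lambda|+|\lambda|^{-1}$, uniformly in $y\ge0$. Therefore, if $\phi\in\cS_\infty$, all derivatives of $v_\phi$ are continuous and rapidly decreasing on $\overline{\R^d_+}\times\R$.

For $0<r\le\min(1,q)$ and nonnegative sequences $c,F$ we have
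\begin{equation}\label{eq:Young}
\Big[\sum_jf_j\Big]^r\le\sum_j[f_j]^r,\qquad\Big\|\Big(\sum_jc_{i-j}^rF_j^r\Big)^{1/r}\Big\|_{\ell^q_i}\le\norm{c}_{\ell^r}\norm{F}_{\ell^q}.
\end{equation}
Let $M$ be the Hardy--Littlewood maximal operator in $t$, and $M_rF=(M|F|^r)^{1/r}$. With $\omega_k(t)=2^k(1+2^k|t|)^{-2}$ we have $\omega_k*|F|\lec MF$. The Fefferman--Stein inequality \cite{FS71} gives
\begin{equation}\label{eq:FS}
\norm{(M_rF_j)_j}_{L^p\ell^q}\lec\norm{(F_j)_j}_{L^p\ell^q}\qquad\text{for admissible $(p,q)$ and }0<r<\min(p,q).
\end{equation}
For $q=\infty$ this follows from the scalar maximal theorem.

\begin{lem}\label{lem:band}
Let $0<r\le\min(1,q)$, and let $f\in\cS'$ have spectrum in $R_j$. There is $N_0=N_0(d,r)$ such that for $\psi\in C_c^\infty(R_0)$, $m\le j+1$ and $k\le2j$,
\begin{align}
[\psi_j(D)f]&\lec\norm{\psi}_{C^{N_0}}M_r[f],\label{eq:b1}\\
[\Delta^h_mf]+[\Delta^h_{\le m}f]&\lec2^{(j-m)\sigma_h}[f],\label{eq:b2}\\
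[\Delta^\cT_kf]+[\Delta^\cT_{<k}f]&\lec2^{(2j-k)(\frac1r-1)}M_r[f].\label{eq:b3}
\end{align}
\end{lem}

\begin{proof}
By parabolic scaling we may take $j=0$. Nikol'ski\u\i's inequality \cite[1.3.2]{T83} states that $\norm{u}_{L^1}\lec\norm{u}_{L^r}$ for Schwartz functions $u$ with spectrum in a fixed ball. If $K\in\cS$ has spectrum in a fixed ball, we apply this to $u=K(\cdot)f(z-\cdot)$ and get
\begin{equation}\label{eq:Nik}
|K*f|^r\lec|K|^r*|f|^r.
\end{equation}
The same holds for convolution in $x'$ alone or in $t$ alone. In each case we take the $L^{q/r}(\R^{d-1})$ norm and use Minkowski's inequality.

For \eqref{eq:b1}, the kernel satisfies $\int|K(x',t)|^rdx'\lec\norm{\psi}^r_{C^{N_0}}\omega_0(t)$. For \eqref{eq:b2}, we convolve in $x'$ and choose $r=\min(1,q)$, so that $\norm{K}_{L^r}\approx2^{-m\sigma_h}$. For \eqref{eq:b3}, we convolve in $t$ and use $|K|^r\lec2^{k(r-1)}\omega_k$.
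\end{proof}

Let $Q_\rho(Z)\subset\R^d\times\R$ be the ball of center $Z$ and radius $\rho$ for the metric defined by $|(x,t)|_*=\max(|x|,|t|^{1/2})$. The next lemma is well known, and we include a short proof.

\begin{lem}\label{lem:mean}
If $r>0$ and $w$ is caloric near the closure of $Q_\rho(Z)$, then
\[
|w(Z)|^r\lec\rho^{-d-2}\int_{Q_\rho(Z)}|w|^r.
\]
\end{lem}

\begin{proof}
Take $Z=0$, $\rho=1$ and $w(0)\ne0$. Let $Z_0$ maximize $(1-|Y|_*)^{d+2}|w(Y)|^r$ over $Y\in Q_1(0)$, and put $\delta=1-|Z_0|_*$. Then $|w|\le2^{(d+2)/r}|w(Z_0)|$ on $Q_{\delta/2}(Z_0)$. By the interior estimates for $\nabla w$ and $\pd_tw$, there is $c=c(d,r)\in(0,\frac14)$ with $|w|\ge\frac12|w(Z_0)|$ on $Q_{c\delta}(Z_0)$. Hence $|w(0)|^r\le\delta^{d+2}|w(Z_0)|^r\lec\int_{Q_1(0)}|w|^r$.
\end{proof}

\section{The exact boundary norm}\label{sec:X}
In this section $0<r<\min(1,p,q)$, unless another range is stated.

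\subsection{Maximal regularity estimate}

\begin{lem}\label{lem:upper}
Under the assumptions of Theorem \ref{thm:X}{\rm(a)}, if $|\alpha|+2\beta=n$, then
\[
\big\|x_d^\gamma\pd_x^\alpha\pd_t^\beta v\big\|_{p,q}\lec\norm{g}_{\dot X^{s-\gamma}_{p,q}}.
\]
\end{lem}

\begin{proof}
The symbol $\psi=Pe^{-2^jy\lambda}\tilde\Phi$ satisfies $\norm{\psi}_{C^{N_0}}\lec e^{-c2^jy}$. Since $P$ is parabolically homogeneous of degree $n$, \eqref{eq:b1} gives
\[
[P(D)e^{-y\Lambda}\Delta_jg]\lec2^{jn}e^{-c2^jy}M_r[\Delta_jg].
\]
Put $\kappa=\gamma+1/q>0$, so that $n-\kappa=s-\gamma$. For $2^{-i}\le y<2^{1-i}$ we obtain
\[
\big(y^\kappa[\pd_x^\alpha\pd_t^\beta v(y)]\big)^r\lec\sum_j\Big(2^{(j-i)\kappa}e^{-c2^{j-i}}\Big)^r\Big(2^{j(s-\gamma)}M_r[\Delta_jg]\Big)^r.
\]
For any $u$, the $L^q(\R^d_+)$ norm of $x_d^\gamma u$ is the $L^q(dy/y)$ norm of $y^\kappa[u(y)]$. The lemma now follows from \eqref{eq:Young} and \eqref{eq:FS}.
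\end{proof}

\subsection{Caloric trace estimate}
The function $w(y)$ has no frequency localization, so Lemma \ref{lem:band} does not apply to it. The heat equation supplies a substitute. Put
\[
G_j(t)=\norm{w(\cdot,t)}_{L^q(\{2^{-j-1}<x_d<2^{1-j}\})}.
\]

\begin{lem}\label{lem:key}
Let $0<r\le\min(1,q)$ and $\psi\in C_c^\infty(\R^d)$. If $w$ is caloric in $\R^d_+\times\R$ and $w(2^{-j})$ is bounded, then
\[
\big(2^{-j/q}[\psi_j(D)w(2^{-j})]\big)^r\lec_\psi\omega_{2j}*G_j^r.
\]
\end{lem}

\begin{proof}
By scaling, let $j=0$. Let $K$ be the kernel of $\psi(D)$, and tile $\R^{d-1}\times\R$ by unit cubes $Q$. Using $r\le1$, and then Lemma \ref{lem:mean} with $\rho=\frac12$, we find
\begin{align*}
|K*w(1)|^r(z)&\le\sum_Q\sup_Q|K|^r\sup_{z-Q}|w(1)|^r\\
&\lec\int_{1/2}^2\int_{\R^{d-1}\times\R}\frac{|w(y)|^r(z-\zeta)}{(1+|\zeta|)^{d+1}}\,d\zeta\,dy.
\end{align*}
Taking the $L^{q/r}(\R^{d-1})$ norm gives $[K*w(1)]^r\lec\omega_0*\int_{1/2}^2[w(y)]^rdy$. By H\"older's inequality the last integral is $\lec G_0^r$.
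\end{proof}

Now let $w=\pd_{x_d}^nv$ and $\psi\in C_c^\infty(\R^d\setminus\{0\})$. With $\tilde\psi=(-\lambda)^{-n}e^\lambda\psi\in C_c^\infty$ we have $2^{jn}\psi_j(D)g=\tilde\psi_j(D)w(2^{-j})$. Hence
\begin{equation}\label{eq:key}
\big(2^{js}[\psi_j(D)g]\big)^r\lec\omega_{2j}*G_j^r\lec(M_rG_j)^r,\qquad0<r\le\min(1,q).
\end{equation}
Taking $\psi=\Phi$ and using \eqref{eq:FS}, we get, for admissible $(p,q)$ and \textit{every} $\gamma\in\R$,
\begin{equation}\label{eq:lower}
\norm{g}_{\dot X^{s-\gamma}_{p,q}}\lec\norm{(2^{-j\gamma}G_j)_j}_{L^p\ell^q}\approx\norm{x_d^\gamma w}_{p,q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:X}{\rm(a)}]
Lemma \ref{lem:upper} and \eqref{eq:lower} give \eqref{eq:X}. To extend the map, put $\kappa_1=\gamma+\frac dq+\frac2p>0$ and let $g\in\dot X^{s-\gamma}_{p,q}$. From \eqref{eq:Nik} for the kernel of $\tilde\Phi(D)$, H\"older's inequality and scaling,
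\[
\norm{\Delta_jg}_{L^\infty}\lec2^{j(\frac{d-1}q+\frac2p)}\norm{[\Delta_jg]}_{L^p}\le2^{j(\kappa_1-n)}\norm{g}_{\dot X^{s-\gamma}_{p,q}}.
\]
So the terms of the series
\[
\mathcal Eg(y)=\sum_j(-\Lambda)^ne^{-y\Lambda}\Delta_jg
\]
are $O(2^{j\kappa_1}e^{-c2^jy})$. The series converges uniformly for $y\ge\ep>0$ to a caloric function which is $O(y^{-\kappa_1})$, and which equals $\pd_{x_d}^nv$ if $g\in\cS$. The proofs of Lemma \ref{lem:upper} and \eqref{eq:lower} apply to $w=\mathcal Eg$ without change. Thus $\norm{x_d^\gamma\mathcal Eg}_{p,q}\approx\norm{g}_{\dot X^{s-\gamma}_{p,q}}$.

It remains to show that $\mathcal E$ is onto. Let $w$ be caloric with $\norm{x_d^\gamma w}_{p,q}<\infty$. Lemma \ref{lem:mean} with $\rho=x_d/2$ and H\"older's inequality give $w=O(x_d^{-\kappa_1})$. For $\ep>0$, the function $w(y+\ep)-e^{-y\Lambda}w(\ep)$ is bounded and caloric, and vanishes continuously at $y=0$. By odd reflection and Liouville's theorem it is zero. Consequently
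\[
g_j=(-\Lambda)^{-n}e^{y\Lambda}\Delta_jw(y)
\]
does not depend on $y>0$. Taking $y=2^{-j}$ shows that $g_j=O(2^{j(\kappa_1-n)})$. Hence $g=\sum_jg_j$ converges when tested against $\cS_\infty$, that is, modulo polynomials. Since $\Delta_jg_i=\Delta_ig_j$, we have $\Delta_jg=g_j$. Lemma \ref{lem:key} then gives \eqref{eq:lower}, so $g\in\dot X^{s-\gamma}_{p,q}$.

For each $y$, the function $w(y)-\mathcal Eg(y)$ is bounded and is annihilated by every $\Delta_j$, so it is a constant $c(y)$. The heat equation gives $c''=0$, and $c(y)\to0$ as $y\to\infty$. Thus $w=\mathcal Eg$.
\end{proof}

\subsection{Infinite exponents}

\begin{proof}[Proof of Theorem \ref{thm:X}{\rm(b)}]
Let $f=\Lambda^ng$, so that $\hat f\in L^1$. We must compare the $L^p$ norms of $F_1=\sup_y[e^{-y\Lambda}f]$ and $F_2=\sup_i[\Delta_{\le i}f]$. For $2^{-i}\le y<2^{1-i}$, write
\[
e^{-y\Lambda}f-\Delta_{\le i}f=\sum_{j\le i}(e^{-y\Lambda}-1)\Delta_jf+\sum_{j>i}e^{-y\Lambda}\Delta_jf.
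\]
By \eqref{eq:b1}, the $j$-th term has $[\,\cdot\,]\lec2^{-|i-j|}M_r[\Delta_jf]$. Hence $|F_1-F_2|\lec M_rF_3$, where $F_3=\sup_j[\Delta_jf]$. Clearly $F_3\le2F_2$. Also $\norm{F_3}_{L^p}\lec\norm{F_1}_{L^p}$, by \eqref{eq:key} with $\psi=\lambda^n\Phi$. Both inequalities follow.
\end{proof}

When $p=\infty$, many scales can be concentrated at one instant. This reduces an estimate to its version at a fixed time. For $\phi\in\cS_\infty$ and integers $N,L\ge1$, put
\begin{equation}\label{eq:stack}
\phi_{N,L}(x',t)=\sum_{j=1}^N2^{jL(\frac dq-n)}\phi(2^{jL}x',4^{jL}t).
\end{equation}

\begin{lem}\label{lem:freeze}
Let $q<\infty$, $\phi\in\cS_\infty$, $|\alpha|+2\beta=n$ and $U=\pd_x^\alpha\pd_t^\beta v_\phi$. If $L$ is large enough, depending on $N$ and $\phi$, then
\[
N^{1/q}\norm{U(\cdot,0)}_{L^q}\lec\big\|\pd_x^\alpha\pd_t^\beta v_{\phi_{N,L}}\big\|_{\infty,q}\lec N^{1/q}\norm{U(\cdot,0)}_{L^q}+\norm{U}_{\infty,q},
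\]
with constants depending only on $q$.
\end{lem}

\begin{proof}
The maps $D_jf(x)=2^{jLd/q}f(2^{jL}x)$ are isometries of $L^q(\R^d_+)$, and
\[
\pd_x^\alpha\pd_t^\beta v_{\phi_{N,L}}(\cdot,t)=\sum_{j=1}^ND_jU(\cdot,4^{jL}t).
\]
For $f\in L^q$ and $J\subset\{1,\dots,N\}$ we have $\|\sum_{j\in J}D_jf\|_{L^q}^q\to\#J\norm{f}_{L^q}^q$ as $L\to\infty$. Indeed, if $f$ has compact support in $\R^d_+$, the supports of the terms become disjoint, and the general case follows by density.

The map $t\mapsto U(\cdot,t)$ is continuous into $L^q$ and tends to zero at $\pm\infty$. Taking $t=0$ gives the lower bound. For any $t$, at most one $j$ satisfies $2^{-L}<4^{jL}|t|<2^L$, and its term has norm at most $\norm{U}_{\infty,q}$. As $L\to\infty$, the terms with $4^{jL}|t|\ge2^L$ are $o(1)$ in $L^q$, and those with $4^{jL}|t|\le2^{-L}$ are $D_jU(\cdot,0)+o(1)$, uniformly in $t$. This gives the upper bound.
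\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}{\rm(c)}]
We use Stieltjes' function, $b(t)=e^{-(\log t)^2}\sin(2\pi\log t)$ for $t>0$ and $b(t)=0$ for $t\le0$. It belongs to $\cS(\R)$. All its moments vanish, since the substitution $\log t=u+\frac{k+1}2$ makes the integrand of $\int t^kb\,dt$ odd. Let $\phi=a(x')b(t)$ with $\hat a=\varphi$, or $a=1$ if $d=1$. Then $\phi,\phi^*\in\cS_\infty$.

By \eqref{eq:v}, $v_\phi$ and its derivatives vanish for $t\le0$. On the other hand, the Fourier transform in $x'$ of $v_{\phi^*}(\cdot,0)$ is a nonzero multiple of
\[
\hat a(\xi')\,x_d\int_0^\infty e^{-x_d^2/(4t)}\,t^{-3/2}e^{-t|\xi'|^2}b(t)\,dt.
\]
The integral is a Laplace transform in the variable $1/(4t)$, so it is not identically zero. Since $v_{\phi^*}$ decays in $x_d$, also $\pd_{x_d}^nv_{\phi^*}(\cdot,0)\not\equiv0$. By Lemma \ref{lem:freeze}, we can take $g_N=\phi_{N,L}$ with $L=L(N)$ large.
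\end{proof}

\section{The one-dimensional case}\label{sec:1D}

\subsection{Maximal regularity estimate}
We state the counterexamples for all $d$, since they are used again in Section \ref{sec:DD}.

\begin{lem}\label{lem:inf}
Let $d\ge1$. If $p=\infty$ or $q=\infty$, then \eqref{MR} fails.
\end{lem}

\begin{proof}
\textit{Case 1: $q=\infty$.} Take $\chi\in\cS$ with spectrum in the ball of radius $\frac12$ about the origin and with $|\chi(0,t)|\ge1$ for $0\le t\le2\pi$. Let
\[
g=\sum_{j=1}^N2^{-jn}E_j\chi,\qquad E_j=e^{i(2^jx_1+4^jt)},
\]
where $2^jx_1$ is omitted if $d=1$. The functions $\Delta^\cT_k(E_j\chi)$ and $\Delta^h_m(E_j\chi)$ vanish unless $|k-2j|\le2$ and $|m-j|\le2$, respectively. They decrease rapidly in $t$, uniformly in $x'$ and in the indices. Thus $A(g)+B(g)\lec1$.

Expanding the symbol about the frequency of $E_j$ gives $2^{-jn}\Lambda^n(E_j\chi)=c_0E_j\chi+O(2^{-j})$ uniformly, with $c_0\ne0$ independent of $j$. Letting $x_d\to0$, we get
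\[
\norm{\pd_{x_d}^nv}_{p,\infty}\ge\norm{\Lambda^ng(0,\cdot)}_{L^p(0,2\pi)}\ge c\Big\|\sum_{j=1}^Ne^{i4^jt}\Big\|_{L^p(0,2\pi)}-C.
\]
The $L^2$ and $L^4$ norms of this lacunary sum are both $\approx\sqrt N$. By H\"older's inequality, its $L^p$ norm is $\gec\sqrt N$ for every $p>0$.

\textit{Case 2: $q<p=\infty$.} Let $\phi=a(x')b(t)$, where $\hat a=\varphi$ (or $a=1$ if $d=1$) and $\hat b=\tau\theta(\tau)$. Then $b$ and all $\Delta^\cT_kb$ are odd, and $b'(0)\ne0$. Let $g=\phi_{N,L}$. Each $\Delta^\cT_k$ or $\Delta^h_m$ annihilates all but boundedly many terms in \eqref{eq:stack}. With $\Omega(t)=\min(|t|,|t|^{-1})$, it follows that
\[
2^{ks/2}[\Delta^\cT_kg](t)\lec\Omega(2^kt),\qquad2^{ms}[\Delta^h_mg](t)\lec\Omega(4^mt).
\]
The $\ell^q$ norms of these sequences are bounded in $t$, so $A(g)+B(g)\lec1$.

If $\pd_{x_d}^nv_\phi(\cdot,0)$ vanished, so would $v_\phi(\cdot,0)$, by its decay. Then $\pd_tv_\phi=\Delta v_\phi$ would vanish at $t=0$, contradicting $b'(0)\ne0$. Lemma \ref{lem:freeze} therefore gives $\norm{\pd_{x_d}^nv_g}_{\infty,q}\gec N^{1/q}$ for large $L$.
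\end{proof}

\subsection{Caloric trace estimate}

\begin{lem}\label{lem:CT1}
If $d=1$, then \eqref{CT} holds for all $0<p,q\le\infty$ and $n\ge0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:key} with $\psi=\theta$ and $\psi=\theta(2\,\cdot)$. For $k\in\{2j,2j-1\}$ this gives
\[
\big(2^{ks/2}|\Delta^\cT_kg|\big)^r\lec\omega_{2j}*G_j^r.
\]
If $(p,q)$ is admissible, we conclude by \eqref{eq:FS}. If $q<p=\infty$, H\"older's inequality allows us to replace $r$ by $q$. When $4^{-j}\le|I|$ we have $\omega_{2j}*1_I(t)\lec(1+\operatorname{dist}(t,I)/|I|)^{-2}$. Hence
\[
\int_I\sum_{2^{-k}\le|I|}2^{ksq/2}|\Delta^\cT_kg|^q\,dt\lec\int_\R\frac{\sum_jG_j(t)^q\,dt}{(1+\operatorname{dist}(t,I)/|I|)^2}\lec|I|\norm{\pd_x^nv}_{\infty,q}^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1D}]
For $d=1$ and $p,q<\infty$, \eqref{eq:split} gives $\norm{g}_{\dot X^s_{p,q}}\lec A(g)$, so \eqref{MR} follows from Lemma \ref{lem:upper}. The other assertions are Lemmas \ref{lem:inf} and \ref{lem:CT1}.
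\end{proof}

\section{The higher-dimensional case}\label{sec:DD}
In this section $d\ge2$, and we write $X(g)=\norm{g}_{\dot X^s_{p,q}}$. The following lemma explains why $\sigma_\cT$ depends on $q$ as well as on $p$.

\begin{lem}\label{lem:transfer}
Let $0<q\le1$ and $q<p<\infty$. Let $(T_i)$ and $(T_i')$ be countable families of Fourier multipliers preserving $\cS$, and put $\mathcal Yg=\sum_i[T_ig]^q$ and $\mathcal Zg=\sum_i[T_i'g]^q$. Suppose that $\norm{\mathcal Yg}_{L^{p/q}}\le C\norm{\mathcal Zg}_{L^{p/q}}$ for all $g\in\cS$. Then $\norm{\mathcal Yg}_{L^1}\le C\norm{\mathcal Zg}_{L^1}$ for all $g\in\cS$ with $\mathcal Zg\in L^{p/q}$.
\end{lem}

\begin{proof}
Fix $T>0$ and $N\ge1$, put $t_l=lT/N$, and let $g_R=\sum_{l=1}^Ng(x'-lRe_1,t-t_l)$. Since $q\le1$, we have $\mathcal Zg_R\le\sum_l\mathcal Zg(\cdot-t_l)$. As $R\to\infty$ the translates separate, and $[T_ig_R]^q\to\sum_l[T_ig]^q(\cdot-t_l)$ pointwise. By Fatou's lemma,
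\[
\Big\|\sum_l\mathcal Yg(\cdot-t_l)\Big\|_{L^{p/q}}\le C\Big\|\sum_l\mathcal Zg(\cdot-t_l)\Big\|_{L^{p/q}}.
\]
Both $\mathcal Yg$ and $\mathcal Zg$ lie in $L^{p/q}$, where translation is continuous. Multiplying by $T/N$ and letting $N\to\infty$, we get for $0<2T_0<T$
\[
(T-2T_0)^{\frac qp}\int_{-T_0}^{T_0}\mathcal Yg\le\norm{1_{[0,T]}*\mathcal Yg}_{L^{p/q}}\le C\norm{1_{[0,T]}*\mathcal Zg}_{L^{p/q}}\le CT^{\frac qp}\norm{\mathcal Zg}_{L^1}.
\]
Divide by $T^{q/p}$, and let $T\to\infty$ and then $T_0\to\infty$.
\end{proof}

\subsection{Maximal regularity estimates}
For $p,q<\infty$, Theorem \ref{thm:X} shows that \eqref{MR} is equivalent to
\begin{equation}\label{eq:XAB}
X(g)\lec A(g)+B(g),\qquad g\in\cS.
\end{equation}
Thanks to Theorem \ref{thm:X}, the frequency splitting of \cite[\S4.1]{CLT} can be used for all $p>0$, as follows.

\begin{lem}\label{lem:MRa}
Let $p,q<\infty$. In case {\rm(a)} of Theorem \ref{thm:MR}, \eqref{eq:XAB} holds, and $B(g)$ is not needed if $n=0$.
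\end{lem}

\begin{proof}
Since $q\ge1$, the horizontal multipliers are uniformly bounded on $L^q$. Hence the last term of \eqref{eq:split} contributes $\lec A(g)$. For the other term, $F_j=[\Delta^h_j\Delta^\cT_{<2j}g]$, we have the three bounds
\[
F_j\lec\sum_{k<2j}[\Delta^\cT_kg],\qquad F_j\lec[\Delta^h_jg]+\sum_{k\ge2j}[\Delta^\cT_kg],\qquad F_j\lec\omega_{2j}*[\Delta^h_jg].
\]
If $s<0$, that is, $n=0$, we use the first bound and \eqref{eq:Young}. If $s>0$, we use the second. If $s=0$, then $q=1$ and $p\ge1$. For $0\le\chi\in L^{p'}$, the third bound gives
\[
\int\chi\sum_jF_j\lec\int M\chi\sum_j[\Delta^h_jg]\lec\norm{\chi}_{L^{p'}}B(g).\qedhere
\]
\end{proof}

For $q<1$ the multipliers are not bounded on $L^q$. We truncate the frequencies and absorb the error.

\begin{lem}\label{lem:MRb}
If $q<1$, $p<\infty$ and $s>\sigma_h+\sigma_\cT$, then \eqref{eq:XAB} holds.
\end{lem}

\begin{proof}
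Choose $r<\min(p,q)$ such that $\sigma=2(\frac1r-1)$ satisfies $s>\sigma_h+\sigma$.

We first check that $X(g)<\infty$. For $j\le0$ we have $\Delta_jg=2^{j(d+1)}K_j(2^jx',4^jt)$, with $(K_j)$ bounded in $\cS$. Hence
\[
\norm{[\Delta_jg]}_{L^p}\lec_g2^{j(d+1-\frac{d-1}q-\frac2p)}\le2^{-j(\sigma_h+\sigma_\cT)}.
\]
For $j>0$ these norms decay faster than any power of $2^{-j}$. So $X(g)^r\le\sum_j2^{jsr}\norm{[\Delta_jg]}_{L^p}^r$ is finite.

Let $L\ge1$ and $k\in\{2j-1,2j-2\}$. The terms of \eqref{eq:split} are unchanged by composition with $\Delta_{\le j+L}$. Thus \eqref{eq:b3} and \eqref{eq:b2} give
\[
[\Delta^\cT_{<2j}\Delta^h_jg]\lec2^{L\sigma}M_r[\Delta^h_j\Delta_{\le j+L}g],\qquad[\Delta^h_{\le j-1}\Delta^\cT_kg]\lec2^{L\sigma_h}[\Delta^\cT_k\Delta_{\le j+L}g].
\]
Next write $\Delta_{\le j+L}g=g-\sum_{i>j+L}\Delta_ig$, and use \eqref{eq:b2} and \eqref{eq:b3} again:
\begin{align*}
\big(2^{js}[\Delta^h_j\Delta_{\le j+L}g]\big)^r&\lec\big(2^{js}[\Delta^h_jg]\big)^r+\sum_{i>j+L}\big(2^{-(i-j)(s-\sigma_h)}2^{is}[\Delta_ig]\big)^r,\\
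\big(2^{js}[\Delta^\cT_k\Delta_{\le j+L}g]\big)^r&\lec\big(2^{js}[\Delta^\cT_kg]\big)^r+\sum_{i>j+L}\big(2^{-(i-j)(s-\sigma)}2^{is}M_r[\Delta_ig]\big)^r.
\end{align*}
By \eqref{eq:Young} and \eqref{eq:FS}, with a constant independent of $L$,
\[
X(g)\lec2^{L\sigma}B(g)+2^{L\sigma_h}A(g)+2^{-L(s-\sigma_h-\sigma)}X(g).
\]
For large $L$ the last term is absorbed.
\end{proof}

The next two counterexamples rest on the fact that approximate point masses are small in Lebesgue spaces with exponent below one.

\begin{lem}\label{lem:MRc}
If $q<1$, $p<\infty$ and $s\le\sigma_h+\sigma_\cT$, then \eqref{eq:XAB} fails.
\end{lem}

\begin{proof}
Fix a large integer $H$. Consider the convolution powers $\nu_1=(\delta_0-\delta_{e_1})^{*H}$ on $\R^{d-1}$ and $\nu_2=(\delta_0-\delta_1)^{*H}$ on $\R$, and let $\nu=\nu_1\otimes\nu_2$. For $J\ge1$ put
\[
g_J=\Delta_{\le J}\nu=a_J(x')b_J(t)\in\cS,\qquad a_J=\Delta^h_{\le J}\nu_1,\quad b_J=\Delta^\cT_{<2J}\nu_2.
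\]

\textit{Case 1: $p\le q$.} Here $\sigma_\cT=2(\frac1p-1)$. The $\nu_i$ are finite sums of point masses, and $\hat\nu_i$ vanishes to order $H$ at the origin. By scaling,
\begin{align*}
\norm{a_J}_{L^q}&\lec2^{-J\sigma_h},&\|\Delta^h_ma_J\|_{L^q}&\lec2^{-m\sigma_h}\min(1,2^{mH}),\\
\norm{b_J}_{L^p}&\lec2^{-J\sigma_\cT},&\|\Delta^\cT_kb_J\|_{L^p}&\lec2^{-k\sigma_\cT/2}\min(1,2^{kH}).
\end{align*}
The pieces with $m>J+1$ or $k>2J$ vanish. Using $\ell^p\subset\ell^q$ for $A$, we obtain
\begin{align*}
A(g_J)^p&\lec2^{-J\sigma_hp}\sum_{k=0}^{2J}2^{k(s-\sigma_\cT)p/2},&
B(g_J)^q&\lec2^{-J\sigma_\cT q}\sum_{m=0}^{J+1}2^{m(s-\sigma_h)q},
\end{align*}
where the negative indices have been summed using the size of $H$. Both $\sigma_h$ and $\sigma_\cT$ are positive. So $A(g_J)+B(g_J)$ tends to zero if $s<\sigma_h+\sigma_\cT$, and is bounded if $s=\sigma_h+\sigma_\cT$.

On the other hand, $\Delta_jg_J=\Delta_j\nu$ for $j<J$, so $\liminf_JX(g_J)\ge X(\nu)>0$. It remains to show that $X(\nu)=\infty$ if $s=\sigma_h+\sigma_\cT$. The kernel of $\Delta_0$ is positive at the origin and rapidly decreasing. Hence, for large $j$, we have $|\Delta_j\nu|\gec2^{j(d+1)}$ on $\{|x'|\le c2^{-j},\ |t|\le c4^{-j}\}$. Thus
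\[
2^{js}[\Delta_j\nu](t)\gec2^{j(s+2-\sigma_h)}=4^{j/p}\qquad\text{for }|t|\le c4^{-j}.
\]
The supremum over $j$ is $\gec|t|^{-1/p}$ near zero, and this is not in $L^p$.

\textit{Case 2: $p>q$.} For large $H$, the same scaling bounds show that $A(g_J)+B(g_J)<\infty$ for each $J$. If \eqref{eq:XAB} held, Lemma \ref{lem:transfer} would give \eqref{eq:XAB} for all $g_J$ with $(p,q)$ replaced by $(q,q)$. This replacement does not change $s$, $\sigma_h$ or $\sigma_\cT$, so it contradicts Case 1.
\end{proof}

\begin{lem}\label{lem:MRd}
If $n=q=1$ and $p<1$, then \eqref{eq:XAB} fails.
\end{lem}

\begin{proof}
Here $s=0$. For $N\ge3$ let $\hat a=\varphi_0(2^{-N}\cdot)-\varphi_0$. Then
\[
\norm{a}_{L^1}\lec1,\qquad\sum_m\|\Delta^h_ma\|_{L^1}\lec N,\qquad\|\Delta^h_ja\|_{L^1}\approx1\quad(2\le j<N).
\]
Fix $b_0\ne0$ with $\hat b_0\in C_c^\infty(\{\frac14<|\tau|<\frac12\})$. With $\eta=4^{-N}$ and $J>2N$, put
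\[
\mu=\eta\sum_{l\in\Z}b_0(l\eta)\delta_{l\eta},\qquad b=\Delta^\cT_{<J}\mu,\qquad g=a(x')b(t).
\]
By Poisson summation, $\hat\mu=\sum_l\hat b_0(\cdot-2\pi l/\eta)$. Hence $g\in\cS$, and $\hat b=\hat b_0$ for $|\tau|\le5\cdot4^N$. In particular $\Delta^\cT_{<2j}b=b_0$ for $0\le j\le N$. So $\Delta_jg=(\Delta^h_ja)b_0$ for $1\le j\le N$, and $X(g)\gec N$.

For $k\le2N$ we have $\Delta^\cT_kb=\Delta^\cT_kb_0$. Since $\sum_l|\eta b_0(l\eta)|^p\lec\eta^{p-1}$, the $p$-triangle inequality gives
\[
\norm{\Delta^\cT_kb}_{L^p}^p\lec(2^k\eta)^{p-1}\quad(k>2N),\qquad\norm{b}_{L^p}^p\lec(2^J\eta)^{p-1}.
\]
Therefore $A(g)^p\lec\sum_k\norm{\Delta^\cT_kb}_{L^p}^p\lec1$. Finally, $B(g)\lec N\norm{b}_{L^p}\le1$ if $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MR}]
Sufficiency follows from Theorem \ref{thm:X} and Lemmas \ref{lem:MRa} and \ref{lem:MRb}. Lemma \ref{lem:inf} excludes infinite exponents. The remaining finite exponents are excluded by Theorem \ref{thm:X} and Lemmas \ref{lem:MRc} and \ref{lem:MRd}.
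\end{proof}

\subsection{Caloric trace estimates}

\begin{lem}\label{lem:CTa}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{thm:CT}, estimate \eqref{CT} holds.
\end{lem}

\begin{proof}
In case (a), choose $r<\min(1,p,q)$ with $\sigma=2(\frac1r-1)<s$. We have $\Delta^h_m\Delta_j=0$ for $m>j+1$, and $\Delta^\cT_k\Delta_j=0$ for $k>2j$. By \eqref{eq:b2} and \eqref{eq:b3},
\begin{align*}
\big(2^{ms}[\Delta^h_mg]\big)^r&\lec\sum_{j\ge m-1}\big(2^{-(j-m)(s-\sigma_h)}2^{js}[\Delta_jg]\big)^r,\\
\big(2^{ks/2}[\Delta^\cT_kg]\big)^r&\lec\sum_{j\ge k/2}\big(2^{-(j-\frac k2)(s-\sigma)}2^{js}M_r[\Delta_jg]\big)^r.
\end{align*}
Now \eqref{eq:Young} and \eqref{eq:FS} give $A(g)+B(g)\lec X(g)$. We conclude by \eqref{eq:lower} with $\gamma=0$, which is valid also for $q=\infty$.

In case (b), $[\Delta^h_mg]\lec[g]$, $[\Delta^\cT_kg]\lec M[g]$ and $[g](t)\le\norm{v(\cdot,t)}_{L^\infty}$. Since $p>1$, the maximal theorem applies.
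\end{proof}

\begin{lem}\label{lem:CTb}
Suppose that \eqref{CT} holds. Then
\begin{enumerate}[\rm(i)]
\item $s\ge0$;
\item $s>(d-1)(\frac1q-1)$ if $q<\infty$;
\item $s>2(\frac1p-1)$ if $p<\infty$;
\item $s>2(\frac1q-1)$ if $q\le1$ and $q<p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $g=a(2^{-l}x')b(t)$ with $\hat a=\varphi$, $\hat b=\theta$ and $l\ge0$. The spectra of these functions lie in a fixed compact subset of $R_0\setminus\{0\}$. By \eqref{eq:b1}, $[\pd_{x_d}^nv(y)]\lec e^{-cy}M_r[g]$ for small $r$. So $\norm{\pd_{x_d}^nv}_{p,q}\lec\norm{[g]}_{L^p}$. But $B(g)\approx2^{-ls}\norm{[g]}_{L^p}$, and we let $l\to\infty$.

In the other cases we use a single function $g=a(x')b(t)\in\cS_\infty$. The right side of \eqref{CT} is then finite, and so $A(g)$ and $B(g)$ are finite.

(ii) Take $\hat a=\varphi_0$ and $\hat b=\theta$. For $m\le-1$ we have $[\Delta^h_mg]=c2^{m(d-1)(1-1/q)}|b|$. Finiteness of $B(g)$ gives (ii).

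(iii) Take $\hat a=\varphi$ and $\hat b=\theta_0$. For $k\le-2$ we have $[\Delta^\cT_kg](t)=c2^k|\hat\theta(2^kt)|$, and $\hat\theta(0)>0$. Hence $\sup_k2^{ks/2}[\Delta^\cT_kg](t)\gec|t|^{-1-s/2}$ for large $|t|$. Finiteness of $A(g)$ gives (iii).

(iv) By Theorem \ref{thm:X}, \eqref{CT} implies $A\lec X$ on $\cS$. For the function $g$ in (iii), only finitely many $\Delta_jg$ are nonzero. By Lemma \ref{lem:transfer}, $A(g)$ is then finite also for the pair $(q,q)$. The computation in (iii) gives (iv).
\end{proof}

In particular, if \eqref{CT} holds and $q<\infty$, then
\begin{equation}\label{eq:spos}
s>0.
\end{equation}
For $q\le1$ this follows from (ii). For $1<q<\infty$ it follows from (i), because $n-1/q\ne0$.

\begin{lem}\label{lem:CTc}
If $q<p=\infty$, then \eqref{CT} fails.
\end{lem}

\begin{proof}
Suppose that it holds. Let $\hat a=\varphi$, let $b\in C_c^\infty(\R)$ satisfy $b(0)=1$, and put
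\[
\phi(x',t)=b(t)\,e^{t\Delta_{x'}}a(x').
\]
This is defined for all real $t$, since $\hat a$ has compact support, and $\phi\in\cS_\infty$. Taking the Fourier transform of \eqref{eq:v} in $x'$, we see that $v_\phi=u(x_d,t)\,e^{t\Delta_{x'}}a$, where $u$ is the one-dimensional caloric extension of $b$.

For large $L$, each $\Delta^h_m$ annihilates all but at most one term of \eqref{eq:stack}. By continuity in $t$,
\[
B(\phi_{N,L})\ge\norm{\phi_{N,L}(\cdot,0)}_{\dot B^s_{q,q}}=N^{1/q}\norm{a}_{\dot B^s_{q,q}}.
\]
Apply \eqref{CT} and Lemma \ref{lem:freeze}, divide by $N^{1/q}$, and let $N\to\infty$. This gives
\[
\norm{a}_{\dot B^s_{q,q}}\lec\norm{a}_{L^q}\norm{\pd_{x_d}^nu(\cdot,0)}_{L^q(\R_+)},
\]
with a constant independent of $b$. Replacing $b(t)$ by $b(\rho^2t)$ multiplies the right side by $\rho^s$. In view of \eqref{eq:spos}, letting $\rho\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CT}]
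Sufficiency is Lemma \ref{lem:CTa}. Conversely, suppose that \eqref{CT} holds. By Lemma \ref{lem:CTc}, $(p,q)$ is admissible. If $q<\infty$, then \eqref{eq:spos} and Lemma \ref{lem:CTb}(ii)--(iv) give $s>\max(\sigma_h,\sigma_\cT)$. If $q=\infty$, then $s=n$ and $\sigma_h=0$. In this case Lemma \ref{lem:CTb}(iii) gives condition (a) when $n\ge1$, and condition (b) when $n=0$.
\end{proof}

\section{Functions that are not caloric}\label{sec:non}
We superpose $N$ boundary layers, one for each generation of a Cantor set in time. Their time derivatives are all dominated by one probability density, so they cost only $N^{1/q}$. The trace and the second normal derivative have size $N$. Stretching the normal variable then trades one interior cost against the other and leaves the trace unchanged.

\begin{proof}[Proof of Theorem \ref{thm:non}]
It suffices to treat $d=1$, since for $d\ge2$ we can multiply by a fixed nonzero function in $C_c^\infty(\R^{d-1})$. Put $\vartheta=1-\frac1{2q}\in(0,1)$.

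\textit{Step 1: the construction.} Fix $N$ and let $\ell_k=4^{-kL}$, where $L$ will be large depending on $N$. For $\ep\in\{0,1\}^N$ put $t_\ep=\sum_{i=1}^N\ep_i\ell_i$. Choose $0\le\rho\in C_c^\infty((0,\ell_{N+1}))$ with integral one, and define
\[
\mu=2^{-N}\sum_\ep\rho(\cdot-t_\ep),\qquad b_k=2^{-N}\sum_{\ep:\,\ep_k=0}(\rho*1_{[0,\ell_k]})(\cdot-t_\ep),\quad1\le k\le N.
\]
Then $b_k'=2^{-N}\sum_\ep(-1)^{\ep_k}\rho(\cdot-t_\ep)$. Thus
\begin{equation}\label{eq:bk}
|b_k'|\le\mu,\qquad\norm{\mu}_{L^1}=1,\qquad0\le b_k\le1,\qquad\norm{b_k}_{L^1}=\ell_k/2.
\end{equation}
Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$, and put
\[
u(x,t)=\sum_{k=1}^N\ell_k^{-\frac1{2q}}\chi\big(x/\sqrt{\ell_k}\big)\,b_k(t),\qquad g=u(0,\cdot)=\sum_{k=1}^N\ell_k^{\vartheta-1}b_k.
\]
A geometric sum is comparable to its largest term, so $|\pd_tu|^q\lec\mu(t)^q\sum_k\ell_k^{-1/2}1_{\{x<\sqrt{\ell_k}\}}$. With \eqref{eq:bk} this gives, uniformly in $L$,
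\begin{equation}\label{eq:cost}
\norm{\pd_tu}_{1,q}\lec N^{1/q},\qquad\norm{\pd_x^2u}_{1,q}\lec\sum_k\ell_k^{-1}\norm{b_k}_{L^1}\lec N.
\end{equation}

\textit{Step 2: the trace.} The function $\Theta=\Delta^\cT_01_{[0,1]}$ is real analytic, rapidly decreasing and not identically zero. Fix an interval $I\subset(2,3)$ on which $|\Theta|\ge c_0>0$. Let $1\le k\le N$, and let $e=\sum_{i<k}\ep_i'\ell_i$ with $\ep_i'\in\{0,1\}$. We claim that, uniformly for $\zeta\in I$,
\begin{equation}\label{eq:limit}
\ell_k^{1-\vartheta}\Delta^\cT_{2kL}g(e+\ell_k\zeta)\to2^{-k}\Theta(\zeta)\qquad\text{as }L\to\infty.
\end{equation}
The kernel of $\Delta^\cT_{2kL}$ has $L^1$ norm $O(1)$ and $L^\infty$ norm $O(\ell_k^{-1})$. By \eqref{eq:bk}, the $i$-th term of $g$ therefore contributes $O((\ell_k/\ell_i)^{1-\vartheta})$ if $i<k$, and $O((\ell_i/\ell_k)^\vartheta)$ if $i>k$. Both tend to zero. The $k$-th term contributes
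\[
2^{-N}\sum_{\ep:\,\ep_k=0}\int\Theta\Big(\zeta+\frac{e-t_\ep-t'}{\ell_k}\Big)\rho(t')\,dt'.
\]
The fraction tends to zero for the $2^{N-k}$ indices $\ep$ with $\ep_i=\ep_i'$ for all $i<k$. For the other indices its modulus tends to infinity. This proves \eqref{eq:limit}.

For large $L$, it follows that $2^{2kL\vartheta}|\Delta^\cT_{2kL}g|\ge c_02^{-k-1}\ell_k^{-1}$ on each interval $e+\ell_kI$. These intervals are pairwise disjoint as $k$ and $e$ vary. Indeed, in base $4^L$ a point of $e+\ell_kI$ has the leading digits $\ep_1',\dots,\ep_{k-1}',2$. There are $2^{k-1}$ intervals for each $k$, so
\begin{equation}\label{eq:big}
\norm{g}_{\dot F^\vartheta_{1,\infty}}\ge\sum_{k=1}^N2^{k-1}\ell_k|I|\cdot c_02^{-k-1}\ell_k^{-1}\gec N.
\end{equation}

\textit{Step 3: stretching.} Let $\delta^2=N^{\frac1q-1}$, and put
\[
u_N(x,t)=N^{-1}\delta^{\frac1q-2}u(\delta x,t).
\]
By \eqref{eq:cost}, $\norm{\pd_tu_N}_{1,q}+\norm{\pd_x^2u_N}_{1,q}\lec1$. Since $u_N$ vanishes for $t\notin[0,1]$, we have $\norm{u_N}_{1,q}\le\norm{\pd_tu_N}_{1,q}$. The inequality $\norm{f'}_{L^q(\R_+)}\lec\norm{f}_{L^q(\R_+)}+\norm{f''}_{L^q(\R_+)}$ then bounds $\pd_xu_N$. So $(u_N)$ is bounded in the required space. By \eqref{eq:big},
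\[
\norm{u_N(0,\cdot)}_{\dot F^\vartheta_{1,\infty}}\gec\delta^{-2\vartheta}=N^{(1-\frac1q)\vartheta}\to\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHLR} P. Auscher, H. Hou, E. Lorist and A. Ros\'en, \emph{Form domination and tent space estimates for operators on the half-space}, arXiv:2609.29712.
\bibitem{BC} H.-Q. Bui and T. Candy, \emph{A characterisation of the Besov--Lipschitz and Triebel--Lizorkin spaces using Poisson like kernels}, arXiv:1502.06836.
\bibitem{CLT} H. Chen, S. Liang and T.-P. Tsai, \emph{Maximal regularity and caloric trace estimates in mixed Lebesgue norms for the heat equation}, arXiv:2606.16438.
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. 257 (2007), 193--224.
\bibitem{DK} R. Denk and M. Kaip, \emph{General parabolic mixed order systems in $L_p$ and applications}, Birkh\"auser, 2013.
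\bibitem{DR} R. Denk and F. B. Roodenburg, \emph{Trace theory for parabolic boundary value problems with rough boundary conditions}, arXiv:2512.15382.
\bibitem{FS71} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.
\bibitem{FS72} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.
\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.
\bibitem{HL} F. Hummel and N. Lindemulder, \emph{Elliptic and parabolic boundary value problems in weighted function spaces}, arXiv:1911.04884.
\bibitem{JS} J. Johnsen and W. Sickel, \emph{On the trace problem for Lizorkin--Triebel spaces with mixed norms}, Math. Nachr. 281 (2008), 669--696.
\bibitem{Lin} N. Lindemulder, \emph{An intersection representation for a class of anisotropic vector-valued function spaces}, arXiv:1903.02980.
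\bibitem{MR} P. Mironescu and E. Russ, \emph{Traces of weighted Sobolev spaces. Old and new}, Nonlinear Anal. 119 (2015), 354--381.
\bibitem{OS} T. Ogawa and S. Shimizu, \emph{Maximal $L^1$-regularity for parabolic initial-boundary value problems with inhomogeneous data}, arXiv:2110.10442.
\bibitem{T83} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.
\bibitem{T01} H. Triebel, \emph{The structure of functions}, Birkh\"auser, 2001.
\bibitem{W02} P. Weidemaier, \emph{Maximal regularity for parabolic equations with inhomogeneous boundary conditions in Sobolev spaces with mixed $L_p$-norm}, Electron. Res. Announc. Amer. Math. Soc. 8 (2002), 47--51.
\bibitem{W05} P. Weidemaier, \emph{Vector-valued Lizorkin--Triebel spaces and sharp trace theory for functions in Sobolev spaces with mixed $L_p$-norm for parabolic problems}, Sb. Math. 196 (2005), 777--790.
\end{thebibliography}

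\end{document}
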